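\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathfrak{e}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The exact rate in the Berry--Esseen theorem under weak dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{X_k\}_{k\in\Z}$ be a stationary Bernoulli shift with two moments and summable $\mathcal L^2$ dependence coefficients $\delta_l$. We construct a single i.i.d.\ sequence whose partial sums match those of $\{X_k\}$ in the Kolmogorov metric up to an explicit error $r_n$. This error is optimal for every polynomial decay of $\delta_l$, and it is of order $n^{-1/2}$ if $\sum_l|l|^{1/2}\delta_l<\infty$. We deduce two-sided bounds in the central limit theorem, and necessary and sufficient conditions for the rate $n^{1-p/2}$, $p\in(2,3]$. In particular, if the above series converges, the rate $n^{-1/2}$ holds if and only if $P(|S_n|>n)=O(n^{-2})$ and $\E[S_n^3;|S_n|\le n]=O(n)$. No moment or dependence condition beyond $\mathcal L^2$ is assumed. The proofs combine block projections, a gluing construction for L\'evy measures and randomized concentration.
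\end{abstract}

\maketitle

\section{Introduction}

Consider a centered stationary sequence $\{X_k\}_{k\in\Z}$ with finite variance, and write $S_n=X_1+\dots+X_n$ and $s_n^2=n^{-1}\E S_n^2$. The accuracy of the central limit theorem is commonly measured by
\[
\Delta_n=\sup_{x\in\mathbb R}\Bigl|P\bigl(S_n\le x\sqrt{ns_n^2}\bigr)-\Phi(x)\Bigr|,
\]
where $\Phi$ is the standard normal distribution function. For i.i.d.\ summands the size of $\Delta_n$ is well understood. Ibragimov \cite{Ib66} found necessary and sufficient conditions for $\Delta_n=O(n^{1-p/2})$, $p\in(2,3]$. More generally, by the work of Rozovskii \cite{Roz} and Hall \cite{Hall},
\begin{equation}\label{hall}
\Delta_n+\frac1{\sqrt n}\asymp \E\bigl[X_0^2;|X_0|>\sqrt n\bigr]+\frac{|\E[X_0^3;|X_0|\le\sqrt n]|}{\sqrt n}+\frac{\E[X_0^4;|X_0|\le\sqrt n]}{n}+\frac1{\sqrt n}.
\end{equation}

Under dependence, most of the literature concerns upper bounds; see Ibragimov \cite{Ib67} for the doubling map and Rio \cite{Rio} for bounded weakly dependent sequences. A notable exception is Gou\"ezel \cite{Gou}, who obtained criteria of Ibragimov's type for Gibbs--Markov maps by spectral methods. We study the Bernoulli shifts
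\begin{equation}\label{shift}
X_k=g_k\bigl((\eps_{k-l})_{l\in\Z}\bigr),\qquad \{\eps_k\}_{k\in\Z}\text{ i.i.d.},
\end{equation}
through Wu's coefficients $\delta_{l,p}$ \cite{Wu}, which record in $\mathcal L^p$ the effect of resampling the innovation at lag $l$. For causal shifts and $p\in(2,3]$, Jirak \cite[Theorem 2.2]{J16} proved $\Delta_n=O(n^{1-p/2})$ under $X_0\in\mathcal L^p$ and $\sum_l l^2\delta_{l,p}<\infty$. He lowered the weight $l^2$ in \cite{J23}. Recently \cite{J26} he reached the weight $l^{1/2}$ for $p=3$, applied to the monotone envelope of $\delta_{l,3}$, and showed that this exponent is sharp.

These theorems give sufficient conditions, and they require dependence to decay in $\mathcal L^p$. For a given process this can be far from necessary. There are simple functions of the doubling map with $\Delta_n=O(n^{-1/2})$ for which $\delta_{l,3}$ is not even summable. Here we determine the order of $\Delta_n$, up to an explicit remainder, assuming only the $\mathcal L^2$ condition under which the central limit theorem is usually proved. We show that $S_n$ is uniformly close in law to a sum of $n$ i.i.d.\ variables. It follows that, if $\sum_l|l|^{1/2}\delta_{l,2}<\infty$, then \eqref{hall} remains true once the truncated moments of $X_0$ are replaced by those of a block of length $\sqrt n$, divided by that length. This leads to necessary and sufficient conditions for all the classical rates, and the uniform rates of \cite{J16,J26} follow as special cases.

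Let us describe the main idea in the case just mentioned. Cutting $S_n$ into independent blocks of length $m$ costs an error $m^{-1/2}$, and replacing their sum by a compound Poisson variable costs $m/n$. This only gives $n^{-1/3}$. We use instead the H\'ajek projection \cite{Haj} of the \emph{whole} process onto the innovations of each block. The remainder is then degenerate, and at low frequencies its cost drops to $m^{-1}+n^{-1/2}$. The choice $m\asymp\sqrt n$ thus gives a good L\'evy measure for each $n$, and we glue these measures into one. High frequencies are handled by a recursion between the sample and its two halves. To decouple the halves we use the randomized concentration method of Chen and Shao \cite{CS}. The idea of applying it to the innovations of another block is taken from \cite{J26}, and our last smoothing step is an $\mathcal L^2$ counterpart of the use made there of Mattner's convolution inequality.

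\section{Main results}

We write $\|X\|_p=(\E|X|^p)^{1/p}$ and $d_K(X,Y)=\sup_x|P(X\le x)-P(Y\le x)|$. The innovations in \eqref{shift} take values in any measurable space. The functions $g_k$ may depend on $k$ and need not be causal. Let $X_k^{(l,\prime)}$ be obtained from $X_k$ by replacing $\eps_{k-l}$ with an independent copy, and put
\[
\delta_{l,p}=\sup_{k\in\Z}\|X_k-X_k^{(l,\prime)}\|_p,\qquad \delta_l=\delta_{l,2},\qquad \Theta(u)=\sum_{|l|\ge u}\delta_l .
\]

\begin{ass}\label{ass}
The sequence \eqref{shift} is strictly stationary, and
\begin{enumerate}
\item[(i)] $\E X_0=0$ and $\E X_0^2<\infty$,
\item[(ii)] $\sum_{l\in\Z}\delta_l<\infty$,
\item[(iii)] $s^2=\sum_{k\in\Z}\E[X_0X_k]>0$.
\end{enumerate}
\end{ass}

Our bounds involve the null sequence
\[
r_n=\sum_{l\in\Z}\delta_l\min\Bigl\{1,\sqrt{(|l|+1)/n}\Bigr\}.
\]
We have $r_n\asymp n^{-1/2}$ exactly when $\sum_l|l|^{1/2}\delta_l<\infty$. If $\Theta(u)=O(u^{-a})$, then $r_n=O(n^{-a})$ for $0<a<1/2$ and $r_n=O(n^{-1/2}\log n)$ for $a=1/2$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $n$. They may depend on the process, and we do not track this dependence.

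\begin{thm}\label{thm:iid}
Under Assumption \ref{ass} there is an i.i.d.\ sequence $\{Y_k\}$, with an infinitely divisible law of mean $0$ and variance $s^2$, such that
\[
d_K(S_n,\,Y_1+\dots+Y_n)\lesssim r_n\qquad\text{for all }n\ge1.
\]
\end{thm}

The law of $Y_1$ does not depend on $n$. Since $\Delta_n$ may tend to zero arbitrarily slowly, this approximation can be much more accurate than the normal one. To state the analogue of \eqref{hall}, let
\[
H_{n,m}=\frac1m\Bigl(\E\bigl[S_m^2;|S_m|>\sqrt n\bigr]+\frac{|\E[S_m^3;|S_m|\le\sqrt n]|}{\sqrt n}+\frac{\E[S_m^4;|S_m|\le\sqrt n]}{n}\Bigr).
\]

\begin{thm}\label{thm:exact}
Let Assumption \ref{ass} hold, and let $m=m_n$ be positive integers with $m\asymp nr_n$. Then
\[
\Delta_n+r_n\;\asymp\;H_{n,m}+r_n\;\asymp\;\Bigl|\E\exp\bigl(\ii S_n/\sqrt{ns_n^2}\bigr)-e^{-1/2}\Bigr|+r_n .
\]
\end{thm}

Thus, up to $r_n$, the Kolmogorov distance is determined by three truncated moments of a short block, and also by a single value of the characteristic function. For the classical rates the criterion takes a simple form.

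\begin{thm}\label{thm:iff}
Let Assumption \ref{ass} hold, let $p\in(2,3]$ and $K>0$, and suppose that $r_n=O(n^{1-p/2})$.
\begin{enumerate}
\item[(i)] If $p<3$, then $\Delta_n=O(n^{1-p/2})$ if and only if $P(|S_n|>Kn)=O(n^{1-p})$.
\item[(ii)] If $p=3$, then $\Delta_n=O(n^{-1/2})$ if and only if
\[
P(|S_n|>Kn)=O(n^{-2})\qquad\text{and}\qquad \E\bigl[S_n^3;|S_n|\le Kn\bigr]=O(n).
\]
\end{enumerate}
\end{thm}

For centered i.i.d.\ variables, a finite $p$th moment is equivalent to the convergence of a series of Baum--Katz type \cite{BK}. Under dependence, this series can take the place of the moment condition, and then no third moment has to be computed.

\begin{thm}\label{thm:series}
Let Assumption \ref{ass} hold, let $p\in(2,3]$, and suppose that $r_n=O(n^{1-p/2})$. If
\begin{equation}\label{series}
\sum_{j\ge0}2^{j(p-1)}P\bigl(|S_{2^j}|>K2^j\bigr)<\infty\qquad\text{for some }K>0,
\end{equation}
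then $\Delta_n=O(n^{1-p/2})$.
\end{thm}

The exponent in the hypothesis on $r_n$ cannot be lowered in either theorem. Indeed, for each $b\in(0,1/2)$, \cite[Proposition 3.3]{J26} gives a symmetric process with $\Delta_n\asymp n^{-b}$, all moments, and $\sum_l|l|^a\delta_{l,q}<\infty$ for all $a<b$ and $q<\infty$. For this process $P(|S_n|>n)$ decays faster than any power of $n$.

For finite $I\subset\Z$ put $S_I=\sum_{k\in I}X_k$ and $\eps_I=(\eps_i)_{i\in I}$. An interval is a set of consecutive integers.

\begin{cor}\label{cor}
Let Assumption \ref{ass} hold, let $p\in(2,3]$, and suppose that $r_n=O(n^{1-p/2})$, $X_0\in\mathcal L^p$ and
\begin{equation}\label{proj}
\sum_{j\ge0}2^{-j/p}\sup_{I}\bigl\|S_I-\E[S_I|\eps_I]\bigr\|_p<\infty,
\end{equation}
where $I$ runs over the intervals of length $2^j$. Then $\Delta_n=O(n^{1-p/2})$. Both \eqref{proj} and the condition on $r_n$ hold if $\sum_l|l|^{p/2-1}\delta_{l,p}<\infty$.
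\end{cor}

The last assertion recovers the rates of \cite[Theorem 2.2]{J16} and \cite[Theorem 2.2]{J26}. Finally, the error in Theorem \ref{thm:iid} is optimal for every polynomial decay, including the logarithm at the critical exponent.

\begin{thm}\label{thm:opt}
In each of the following cases there is a process satisfying Assumption \ref{ass} such that $\limsup_n d_K(S_n,Y_1+\dots+Y_n)/\rho_n>0$ for every i.i.d.\ sequence $\{Y_k\}$:
\begin{enumerate}
\item[(i)] $\delta_l=O(|l|^{-1-a})$ with a given $a\in(0,1/2)$, and $\rho_n=n^{-a}$;
\item[(ii)] $\delta_l=O(|l|^{-3/2})$, and $\rho_n$ is any given positive sequence with $\rho_n=o(n^{-1/2}\log n)$;
\item[(iii)] $\delta_l=0$ for $|l|\ge2$, and $\rho_n=n^{-1/2}$.
\end{enumerate}
\end{thm}

\section{Applications and examples}

For iterated random functions, GARCH models and Volterra processes, the estimates of \cite[Section 3]{J16} are needed only with $p=2$ in order to apply Theorems \ref{thm:iid}--\ref{thm:iff}. We concentrate on two cases that conditions on $\delta_{l,p}$ handle poorly. We use the Fuk--Nagaev inequality (see \cite[Chapter 2]{Pet}): if $\zeta_i$ are independent and centered with $v=\sum_i\E\zeta_i^2$, then for an absolute constant $C$,
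\begin{equation}\label{FN}
P\Bigl(\Bigl|\sum_i\zeta_i\Bigr|>x\Bigr)\le\sum_iP(|\zeta_i|>x/3)+C(v/x^2)^3,\qquad x>0 .
\end{equation}

\begin{ex}[Bounded processes]
If $X_0$ is bounded, \eqref{series} is trivial. Hence $\sum_l|l|^{1/2}\delta_l<\infty$ and $s^2>0$ already give $\Delta_n=O(n^{-1/2})$. For instance, let $X_k$ be a centered indicator that changes with probability of order $|l|^{-\gamma}$ when $\eps_{k-l}$ is resampled. Then $\gamma>3$ suffices, whereas \cite{J26} requires $\gamma>9/2$ and \cite{J16} requires $\gamma>9$.
\end{ex}

\begin{ex}[Monotone functions of the doubling map]
Let $\eps_k$ be fair binary digits and $X_k=f(\sum_{j\ge0}\eps_{k+j}2^{-j-1})$. Assume that $f$ is nonincreasing on $(0,1)$, bounded below, centered, nonconstant and in $\mathcal L^q$ for some $q>2$. Then:
\begin{enumerate}
\item[(a)] $f\in\mathcal L^3$ implies $\Delta_n=O(n^{-1/2})$;
\item[(b)] for $2<p<3$, we have $\Delta_n=O(n^{1-p/2})$ if and only if $f(t)=O(t^{-1/p})$;
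\item[(c)] for $2<p<3$ and $f(t)\asymp t^{-1/p}$ near $0$, we have $\Delta_n\asymp n^{1-p/2}$.
\end{enumerate}

To see this, truncate $f$ at a level $\lambda\ge1$. This gives $\delta_l^2\lesssim2^{-|l|}\lambda^2+\lambda^{2-q}$, so $\delta_l$ decays geometrically. All covariances are nonnegative by Harris' inequality, so $s^2>0$.

The digits $\eps_1,\eps_2,\dots$ split into i.i.d.\ words $0^j1$, of probability $2^{-j-1}$. The sum of $\max\{X_k,0\}$ over such a word is at most $c(j)=\sum_{i=0}^jf_+(2^{-i-1})$. Hence $-Cm\le S_m\le C_1+\dots+C_m$, where the $C_i$ are i.i.d.\ and equal $c(j)$ on the word $0^j1$. For $u\ge1$, Young's convolution inequality applied to $2^{-j/u}c(j)$ shows that $f\in\mathcal L^u$ implies $C_1\in\mathcal L^u$. Also, $f(t)=O(t^{-1/p})$ implies $P(C_1>x)=O(x^{-p})$. By \eqref{FN}, for large $K$ we have $P(|S_m|>Km)\lesssim mP(C_1>m)+m^{-3}$. Theorems \ref{thm:series} and \ref{thm:iff} now give all the upper bounds.

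The events $\{\eps_{k-1}=1,\ \eps_k=\dots=\eps_{k+j-1}=0\}$, $1\le k\le m$, are pairwise disjoint or independent. By the second moment method, $P(S_m>m)\gtrsim\min\{1,m2^{-j}\}$ whenever $f(2^{-j})>(C+1)m$. Together with Theorem \ref{thm:iff}, this gives necessity in (b). In (c) it gives $H_{n,m}\gtrsim n^{1-p/2}$ for $m=\lceil\sqrt n\rceil$, and Theorem \ref{thm:exact} applies.

Part (a) covers the centered version of $t^{-1/3}(3-\log t)^{-\gamma}$ with $1/3<\gamma\le1$. Considering the event that the first $l$ digits vanish, we find $\delta_{-l,3}\gtrsim l^{-\gamma}$, which is not summable. In (c), the variable $X_0$ has no $p$th moment at all.
\end{ex}

\section{Proofs}

Section \ref{sec:setup} introduces the block projections and states three main lemmas. The theorems are derived from them in Sections \ref{sec:iid}--\ref{sec:opt}. The main lemmas are proved in Section \ref{sec:main}, and the elementary $\mathcal L^2$ estimates used throughout are collected in Section \ref{sec:aux}.

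Assumption \ref{ass} is always in force. We write $\|\cdot\|=\|\cdot\|_2$. A number is dyadic if it belongs to $\{1,2,4,\dots\}$, and the letter $L$ always denotes such a number. We use the definition of $r_u$ for all real $u\ge1$ and put $\beta_u=\sqrt u\,r_u$. Then $r_u$ is continuous and nonincreasing, while $\beta_u$ is nondecreasing with $\beta_1=\Theta(0)>0$. The definitions and Minkowski's inequality give
\begin{equation}\label{beta}
\sup_{u\le n}\sqrt u\,\Theta(u)\le\beta_n,\qquad\int_0^n\Theta(u)^2\,du\le\beta_n^2,\qquad\sum_{L\le n}\sqrt L\,\Theta(L/2)\lesssim\beta_n .
\end{equation}

\subsection{Block projections}\label{sec:setup}

A square integrable function $F$ of the innovations has an orthogonal Hoeffding decomposition $F=\sum_A\Pi_AF$ over finite sets $A\subset\Z$, with $\E[F|\eps_C]=\sum_{A\subset C}\Pi_AF$; see \cite{ES}. Let $Q_CF$ be $F$ minus its integral over $\eps_C$, and $Q_i=Q_{\{i\}}$. Since $Q_C=\sum_{A\cap C\ne\emptyset}\Pi_A$, these are commuting orthogonal projections, and $\|Q_CF\|^2\le\sum_{i\in C}\|Q_iF\|^2$. Resampling $\eps_C$ changes $F$ by a variable of norm $\sqrt2\|Q_CF\|$.

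For a finite interval $I$ define
\[
V_I=\sum_{k\in\Z}\E[X_k|\eps_I]=\sum_{\emptyset\ne A\subset I}U_A,\qquad U_A=\sum_{k\in\Z}\Pi_AX_k .
\]
The series converge because $\|\Pi_AX_k\|\le\delta_{k-i}$ for $i\in A$. The variables $V_I$ are centered, they are independent for disjoint intervals, and $\E[V_I|\eps_{I'}]=V_{I\cap I'}$. By Lemma \ref{lem:aux},
\begin{equation}\label{SV}
\|V_I\|\lesssim\sqrt{|I|},\qquad\|S_I-V_I\|\le2\beta_{|I|}.
\end{equation}

Fix a shift-invariant mean (a Banach limit) $\M_j$ on bounded sequences indexed by $j\in\Z$. For Borel functions with $|f(x)|\le Cx^2$ define the positive linear functionals
\[
\nu_m(f)=m^{-1}\M_j\,\E f(V_{(j,j+m]}),\qquad\lambda_m(f)=m^{-1}\E f(S_m).
\]
If $g_k$ does not depend on $k$, the mean is superfluous and $m\nu_m$ is the law of $V_{[1,m]}$. Put $\sigma_m^2=\nu_m(x^2)$. Lemma \ref{lem:aux} also gives
\begin{equation}\label{var}
0\le s^2-\sigma_m^2\le4r_m^2,\qquad|s_n-s|\lesssim r_n .
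\end{equation}

\emph{Test functions.} For $y>0$, let $\F_y$ consist of the complex-valued $C^2$ functions with
\[
f(0)=f'(0)=0,\qquad|f''|\le1,\qquad|f''(x)-cx|\le x^2/y^2\ \text{ for some constant }c\text{ with }|c|\le1/y .
\]
Put $[\mu]_y=\sup_{f\in\F_y}|\mu(f)|$ and $q_y(x)=x^2\min\{1,x^2/y^2\}$. For $y\le z$ we have $\F_z\subset\F_y\subset(z/y)^2\F_z$. In particular $[\mu]_y\asymp[\mu]_z$ when $y\asymp z$. Every $f\in\F_y$ satisfies
\begin{equation}\label{fprop}
|f''(x)|\le2|x|/y,\qquad|f'(x)|^2\le q_y(x),\qquad\bigl|f(x)-\tfrac c6x^3\one(|x|\le y)\bigr|\le q_y(x).
\end{equation}
Fix a smooth $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$, and let
\[
f_y(x)=x^3\chi(x/y),\qquad h_t(x)=e^{\ii tx}-1-\ii tx+t^2x^2/2 .
\]
Then $f_y\in Cy\F_y$ and $h_t\in2t^2\F_{1/|t|}$. The element of $\F_y$ with second derivative $\min\{1,x^2/y^2\}$ lies between $q_y/12$ and $q_y$. Hence, for positive $\mu$,
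\begin{equation}\label{equiv}
[\mu]_y\asymp\mu(q_y)+y^{-1}|\mu(f_y)|\asymp\mu(q_y)+y^{-1}\bigl|\mu\bigl(x^3\one(|x|\le y)\bigr)\bigr|.
\end{equation}

\emph{Merging two blocks.} Let $I,I'$ be adjacent intervals, $V=V_I$, $V'=V_{I'}$ and $R=V_{I\cup I'}-V-V'$. For $f\in\F_y$ put
\[
\Lambda(u,v)=f(u+v)-f(u)-f(v)-uf'(v)-vf'(u),\qquad\Gamma(u,v)=f'(u+v)-f'(u)-f'(v).
\]
The variables $V,V'$ are independent and centered, and $\E[R|\eps_I]=\E[R|\eps_{I'}]=0$. A Taylor expansion in $R$ therefore gives
\begin{equation}\label{merge}
\bigl|\E[f(V_{I\cup I'})-f(V)-f(V')]\bigr|\le|\E\Lambda(V,V')|+|\E[R\,\Gamma(V,V')]|+\|R\|^2 .
\end{equation}
Moreover,
\begin{equation}\label{LG}
|\Lambda(u,v)|\le3u^2v^2/y^2,\qquad|\Gamma(u,v)|\le5|uv|/y .
\end{equation}
To check this, assume $|v|\le|u|$ and expand at $u$. For $\Gamma$, use the first bound in \eqref{fprop}. For $\Lambda$, note that it vanishes when $f=x^3$, so we may subtract $cx^3/6$ and use $|f''(x)|\le x^2/y^2$.

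\emph{The main lemmas.} Let $F_n$ and $\varphi_n$ be the distribution function and the characteristic function of $S_n$. We write $*$ for convolution of laws.

\begin{lem}\label{lem:dec}
For $n\ge2$, $a=\lfloor n/2\rfloor$ and $a'=n-a$,
\[
\sup_x|F_n(x)-F_a*F_{a'}(x)|\lesssim r_n,\qquad\int|F_n(x)-F_a*F_{a'}(x)|\,dx\lesssim\beta_n .
\]
\end{lem}

\begin{lem}\label{lem:levy}
There is a positive measure $\nu$ on $\{|x|\ge1\}$ with $\nu(x^2)\le s^2/2$ such that, for all $y\ge1$ and all integers $m\ge1$,
\[
[\nu-\nu_m]_y\lesssim\err(m,y):=r_{y^2}+r_m^2+m/y^2 .
\]
\end{lem}

Put $\psi(t)=-s^2t^2/2+\nu(h_t)$. This is the L\'evy exponent of a centered law of variance $s^2$, whose Gaussian component has variance $s^2-\nu(x^2)\ge s^2/2$. We let $Y_k$ be i.i.d.\ with this law, and put $T_n=Y_1+\dots+Y_n$ and $\gamma_n=e^{n\psi}$. Then $|\gamma_n(t)|\le e^{-ns^2t^2/4}$.

\begin{lem}\label{lem:low}
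For each $M\ge1$ there is $C_M$ such that $|\varphi_n(t)-\gamma_n(t)|\le C_M\beta_n|t|$ whenever $n\ge1$ and $|t|\le M/\sqrt n$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:iid}}\label{sec:iid}

Let $u_n=\varphi_n-\gamma_n$. For $n\ge2$ let $v_n=\varphi_n-\varphi_a\varphi_{a'}$, with $a,a'\ge n/3$ as in Lemma \ref{lem:dec}. That lemma and Plancherel's theorem give
\[
|v_n(t)|\lesssim\beta_n|t|,\qquad\int|v_n(t)/t|^2\,dt=2\pi\int|F_n-F_a*F_{a'}|^2\,dx\lesssim\beta_n^2n^{-1/2}.
\]
We also have the recursion
\begin{equation}\label{rec}
u_n=v_n+u_au_{a'}+u_a\gamma_{a'}+\gamma_au_{a'} .
\end{equation}
Choose $M\ge1$ with $e^{-s^2M^2/12}\le1/10$. Fix $N\ge2$ and put $T=c/\beta_N$. If $c>0$ is small enough, independently of $N$, then $T\le M$, $C_Mc\le1/10$, and $|v_n|\le1/20$ on $[-T,T]$ for $2\le n\le N$.

We claim that $|u_n(t)|\le1/10$ for $n\le N$ and $|t|\le T$. If $|t|\le M/\sqrt n$, which covers $n=1$, this follows from Lemma \ref{lem:low}. Otherwise $|\gamma_a(t)|,|\gamma_{a'}(t)|\le1/10$, and induction in \eqref{rec} gives $|u_n(t)|\le1/20+3/100$. This proves the claim.

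For $M/\sqrt n<|t|\le T$, \eqref{rec} now yields $|u_n|\le|v_n|+|u_a|/5+|u_{a'}|/10$. Let $\mathcal I_n^2=\int_{-T}^T|u_n(t)/t|^2dt$. Using Lemma \ref{lem:low} for the remaining $t$, we get
\[
\mathcal I_1\le C\beta_1,\qquad\mathcal I_n\le C\beta_nn^{-1/4}+\tfrac3{10}\max\{\mathcal I_a,\mathcal I_{a'}\}\quad(2\le n\le N).
\]
Since $\frac3{10}3^{1/4}<\frac12$, induction gives $\mathcal I_n\le2C\beta_nn^{-1/4}$.

Now let $a,a'$ be the two halves of $N$. The density of $T_N$ is $O(N^{-1/2})$. Esseen's smoothing inequality \cite[Chapter 5]{Pet} and the Cauchy--Schwarz inequality give
\begin{align*}
\sup_x|F_a*F_{a'}(x)-P(T_N\le x)|&\lesssim\int_{-T}^T\frac{|u_au_{a'}|+|u_a\gamma_{a'}|+|\gamma_au_{a'}|}{|t|}\,dt+\frac1{T\sqrt N}\\
&\lesssim T\mathcal I_a\mathcal I_{a'}+(\mathcal I_a+\mathcal I_{a'})N^{-1/4}+r_N\lesssim r_N .
\end{align*}
One more application of Lemma \ref{lem:dec} completes the proof.\qed

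\subsection{Proofs of Theorems \ref{thm:exact} and \ref{thm:iff}}

For $f\in\F_y$, \eqref{fprop} gives $|f(u)-f(v)|\le q_y(v)/2+|u-v|^2$. Apply this to $S_I$ and $V_I$, in both orders. Together with \eqref{SV}, Lemma \ref{lem:levy} and the element of $\F_y$ comparable to $q_y$, it shows that
\begin{equation}\label{transfer}
\mu(q_y)+\err(m,y)\asymp\nu(q_y)+\err(m,y),\qquad[\mu]_y+\err(m,y)\asymp[\nu]_y+\err(m,y)
\end{equation}
for $\mu\in\{\nu_m,\lambda_m\}$ and $y\ge1$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We may assume that $n$ is large. By \eqref{var}, replacing $s_n$ by $s$ changes each quantity in the theorem by $O(r_n)$. Let $\kappa_n=[\nu]_{\sqrt n}$. It tends to zero by \eqref{equiv} and dominated convergence. The characteristic function of $T_n/(s\sqrt n)$ is $\exp(-\tau^2/2+w(\tau))$, where
\begin{equation}\label{wbound}
w(\tau)=n\nu(h_{\tau/(s\sqrt n)}),\qquad|w(\tau)|\lesssim\kappa_n\tau^2(1+\tau^2),\qquad\operatorname{Re}w(\tau)\le\tau^2/4 .
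\end{equation}
Fourier inversion gives $d_K(T_n/(s\sqrt n),Z)\lesssim\kappa_n$ for a standard normal $Z$.

For the converse, put $A=\nu(q_{\sqrt n})$ and $B=n^{-1/2}\nu(x^3\one(|x|\le\sqrt n))$. Use $\cos u-1+u^2/2\asymp\min\{u^2,u^4\}$ and the expansion of $\sin u-u$. Uniformly in $\tau\in[1,2]$, we get
\[
\operatorname{Re}w(\tau)\asymp A,\qquad\operatorname{Im}w(\tau)=-\tau^3B/(6s^3)+O(A).
\]
Let $\theta$ be a smooth probability density supported in $[1,2]$. Then $|w(1)|$ and $|\int\theta w|$ are both of order $A+|B|\asymp\kappa_n$. Since $\kappa_n\to0$, so are $|e^{w(1)}-1|$ and $|\int\theta(e^w-1)|$. The last integral equals $\E g(T_n/(s\sqrt n))-\E g(Z)$ for the fixed Schwartz function $g(x)=\int\theta(\tau)e^{\tau^2/2+\ii\tau x}d\tau$. As $g'$ is integrable, $d_K(T_n/(s\sqrt n),Z)\gtrsim\kappa_n$.

Theorem \ref{thm:iid} and Lemma \ref{lem:low} now give
\begin{equation}\label{key}
\Delta_n+r_n\asymp[\nu]_{\sqrt n}+r_n\asymp\bigl|\varphi_n(1/(s\sqrt n))-e^{-1/2}\bigr|+r_n .
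\end{equation}
If $m\asymp nr_n$, then $r_m^2\le\beta_n^2/m\lesssim r_n$, so $\err(m,\sqrt n)\asymp r_n$. Also $H_{n,m}\asymp[\lambda_m]_{\sqrt n}$ by \eqref{equiv}. The remaining assertion follows from \eqref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
For $y\asymp m$ we have $\err(m,y)\lesssim m^{2-p}$. By \eqref{key} and \eqref{transfer}, the three statements
\begin{equation}\label{three}
\Delta_n=O(n^{1-p/2}),\qquad[\nu]_y=O(y^{2-p}),\qquad[\lambda_m]_{Km}=O(m^{2-p})
\end{equation}
are equivalent. By \eqref{equiv}, the last one implies the conditions of the theorem.

Conversely, suppose that $P(|S_m|>Km)=O(m^{1-p})$, at least for dyadic $m$. Put $y=2Km$. The function $y^2(1-\chi(x/y))$ belongs to $C\F_y$. Lemma \ref{lem:levy}, \eqref{SV} and Chebyshev's inequality give
\[
y^2\nu(|x|>2y)\lesssim y^2m^{-1}P(|S_m|>y/2)+\err(m,y)\lesssim y^{2-p}.
\]
Hence $\nu(|x|>y)=O(y^{-p})$, and by integration
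\begin{equation}\label{nuq}
\nu(q_y)=O(y^{2-p}).
\end{equation}
If $p<3$, integration also gives $\nu(|x|^3\one(|x|\le y))=O(y^{3-p})$, which proves the second statement in \eqref{three}. If $p=3$, then \eqref{nuq} and \eqref{transfer} give $\lambda_m(q_{Km})=O(1/m)$. The assumption on the truncated third moment then yields the third statement.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:series} and Corollary \ref{cor}}

In this subsection $m$ is dyadic.

\begin{proof}[Proof of Theorem \ref{thm:series}]
The preceding proof covers $p<3$. Let $p=3$, so that $\beta_n$ is bounded and \eqref{nuq} holds. Put $z_m=m^{3/4}$. By \eqref{equiv} and \eqref{three}, it suffices to show that $\nu(f_{z_m})=O(1)$.

\emph{Step 1: Tails at level $z_m$.} We claim that
\begin{equation}\label{pm}
\sum_mp_m<\infty,\qquad\text{where }p_m=z_m^3m^{-1}P(|S_m|>z_m/4).
\end{equation}
For large $m$, let $L$ be the largest dyadic number with $KL\le z_m/96$. Let $S_I^{(L)}$ be the windowed sum of Lemma \ref{lem:aux}(iii). Cut $[1,m]$ into intervals $I$ of length $L$. Taking every third interval, we write $S^{(L)}_{[1,m]}$ as three sums of independent variables $S_I^{(L)}$. Apply \eqref{FN} with $x=z_m/16$ to each sum. Apply Chebyshev's inequality to $S_m-S_{[1,m]}^{(L)}$ and to each $S_I-S_I^{(L)}$. This gives
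\[
P(|S_m|>z_m/4)\lesssim\frac mLP(|S_L|>z_m/96)+\frac{m\Theta(L)^2}{z_m^2}+\Bigl(\frac m{z_m^2}\Bigr)^3 .
\]
Thus $p_m\lesssim L^2P(|S_L|>KL)+L\Theta(L)^2+m^{-1/4}$. Each $L$ arises from at most two values of $m$, so \eqref{pm} follows from \eqref{series} and \eqref{beta}.

\emph{Step 2: A refinement of \eqref{merge}.} Let $|I|=|I'|=m$. The variable $R$ is the sum of the $U_A$ over the sets $A\subset I\cup I'$ that meet both intervals, and $\|R\|\lesssim1$ by Lemma \ref{lem:aux}(iv). Those sets with $L\le\diam A<2L$ lie in the interval $J$ formed by the at most $2L$ points of $I\cup I'$ on each side of the junction. By Lemma \ref{lem:aux}(iii), their sum has norm $O(\sqrt L\,\Theta(L/2))$. Also $\|\E[VV'|\eps_J]\|=\|V_{I\cap J}\|\,\|V_{I'\cap J}\|\lesssim L$. Hence
\[
m^{-1}|\E[RVV']|\lesssim\alpha_m:=m^{-1}\sum_{L\le m}L^{3/2}\Theta(L/2),
\]
and $\sum_m\alpha_m<\infty$ by \eqref{beta}.

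Let $m^{3/4}\le y\le m$. By \eqref{transfer} and \eqref{nuq}, $A_*:=\nu_m(x^2\one(|x|>y/2))\le4\nu_m(q_y)\lesssim m/y^2$. For $f=f_y$ we have $\Lambda(u,v)=0$ and $\Gamma(u,v)=6uv$ whenever $|u|,|v|\le y/2$. For the other $u,v$ we use \eqref{LG}, recalling that $f_y\in Cy\F_y$. Averaging \eqref{merge} with $\M$, we obtain
\begin{equation}\label{refined}
|(\nu_{2m}-\nu_m)(f_y)|\lesssim\frac myA_*+\alpha_m+\sqrt{A_*}+\frac ym\lesssim\frac ym+\alpha_m+m^{-1/4}.
\end{equation}

\emph{Step 3: Summation.} Let $m'$ be the least dyadic number with $m'\ge z_m$. Lemma \ref{lem:levy} gives $(\nu-\nu_{m'})(f_{z_m})=O(1)$. Summing \eqref{refined} with $y=z_m$ over the dyadic lengths from $m'$ to $m$, we get $\nu(f_{z_m})=\nu_m(f_{z_m})+O(1)$. Finally, $|f_{z_{2m}}-f_{z_m}|\lesssim z_m^3\one(|x|>z_m)$. So \eqref{refined} and \eqref{SV} give
\[
|\nu_{2m}(f_{z_{2m}})-\nu_m(f_{z_m})|\lesssim\alpha_m+m^{-1/4}+p_{2m}.
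\]
The right side is summable, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $P_I=\E[S_I|\eps_I]$, and let $a_L$ be the term of \eqref{proj} with $2^j=L$. For an interval of dyadic length with halves $I',I''$, put $D_I=P_I-P_{I'}-P_{I''}$. For $|I|=1$ put $D_I=P_I$. There are $b_L>0$ with $\sum_Lb_L<\infty$ such that $\|D_I\|_p\le L^{1/p}b_L$ whenever $|I|=L$.

Repeated halving writes $P_{(j,j+m]}$ as $\sum_{L\le m}Z_{m,L}$, where $Z_{m,L}$ is a sum of $m/L$ independent centered variables $D_I$ with $|I|=L$. Split each $D_I$ according to whether $|D_I|>b_Lm$ or not, and center both parts. This gives $Z_{m,L}=Z'_{m,L}+Z''_{m,L}$. Write $\bar\E=\M_j\E$ and $D=D_{(j,j+L]}$. Independence and Rosenthal's inequality \cite[Chapter 2]{Pet} give
\[
\bar\E|Z'_{m,L}|^2\le\frac mL\bar\E[D^2;|D|>b_Lm],\qquad\bar\E|Z''_{m,L}|^6\lesssim\frac mL\bar\E[D^6;|D|\le b_Lm]+m^3b_L^6 .
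\]
Summing geometric series in $m$ and using $\bar\E|D|^p\le Lb_L^p$, we find
\[
\sum_{m\ge L}m^{p-3}\bar\E|Z'_{m,L}|^2\lesssim b_L^2,\qquad\sum_{m\ge L}m^{p-7}\bar\E|Z''_{m,L}|^6\lesssim b_L^6 .
\]
By stationarity and Markov's inequality,
\[
m^{p-1}P(|S_m|>3m)\le a_m^p+m^{p-3}\bar\E\Bigl|\sum_{L\le m}Z'_{m,L}\Bigr|^2+m^{p-7}\bar\E\Bigl|\sum_{L\le m}Z''_{m,L}\Bigr|^6 .
\]
This is summable in $m$ by Minkowski's inequality, so Theorem \ref{thm:series} applies.

For the last assertion, reveal the innovations outside $I$ one at a time. The inequalities of Burkholder and Minkowski give
\[
\|S_I-P_I\|_p\lesssim\Bigl(\sum_{i\notin I}\Bigl(\sum_{k\in I}\delta_{k-i,p}\Bigr)^2\Bigr)^{1/2}\le\sum_l\delta_{l,p}\sqrt{|l|\wedge|I|}.
\]
Now \eqref{proj} follows from $\sum_LL^{-1/p}\sqrt{|l|\wedge L}\lesssim|l|^{p/2-1}$. The bound on $r_n$ follows from $\min\{1,\sqrt u\}\le u^{p/2-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

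Let $d_n=d_K(S_n,Y_1+\dots+Y_n)$ for an arbitrary i.i.d.\ sequence, and let $S_n'$ be an independent copy of $S_n$. Then $d_K(S_{2n},S_n+S_n')\le d_{2n}+2d_n$.

For (i), take $X_k=\sum_{l\ge0}(1+l)^{-1-a}\eps_{k-l}$ with standard normal $\eps_k$. The variables $S_{2n}$ and $S_n+S_n'$ are centered Gaussians. Their variances are of order $n$ and differ by at least $cn^{1-a}$. Hence their distance is at least $c'n^{-a}$.

For (iii), take $X_k=\zeta_k+\sqrt2(\eta_k-\eta_{k-1})$, with independent fair signs $\zeta_k$ and fair binary digits $\eta_k$. Then $S_n+S_n'$ has an atom of order $n^{-1/2}$ at $2\sqrt2$, and $S_{2n}$ has none there.

For (ii), we use rare jumps that reduce the surrounding variance. For dyadic $J\ge2$, let $\zeta_k$ be standard normal and $\eta_k=J(N_k-J^{-2})$, where $N_k$ is Poisson with mean $J^{-2}$. All these variables are independent. Put
\[
X_k^J=\zeta_k+\eta_k-\sum_{J\le L\le J^2}L^{-2}\sum_{k-L<i,j\le k}\eta_i\zeta_j .
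\]
Then $\delta_l\lesssim(1+|l|)^{-3/2}$ uniformly in $J$. The partial sum is $S_n^J=\sum_{k=1}^n(\zeta_k+\eta_k)-W$, where $W=\sum a_{ij}\eta_i\zeta_j$ satisfies $\|W\|\lesssim\sum_{L\ge J}\sqrt{n/L}\lesssim\sqrt{n/J}$.

For $n=J^2$ we have $\sum_{1\le i,j\le n}a_{ij}=n\ell$ with $\ell\asymp\log J$. Expand the characteristic function to first order in $W$, and use
\[
\E[\zeta_0e^{\ii t\zeta_0}]=\ii t\,\E e^{\ii t\zeta_0},\qquad\E[\eta_0e^{\ii t\eta_0}]=J^{-1}(e^{\ii tJ}-1)\,\E e^{\ii t\eta_0}.
\]
Locally uniformly in $\tau$, this gives
\begin{equation}\label{exp}
\log\E e^{\ii\tau S_n^J/J}=-\tau^2/2+e^{\ii\tau}-1-\ii\tau+\ell J^{-1}\tau^2(e^{\ii\tau}-1)+O(1/J).
\end{equation}
Choose a real Schwartz function $\kappa$ with compactly supported Fourier transform and $\kappa(1)\ne0$. Then $G(x)=x^4(x-1)^2\kappa(x)^2\ge0$ can be written as $\int\theta(\tau)e^{\ii\tau x}d\tau$ with $\theta\in C_c^\infty$. Integration against $\theta$ annihilates quadratic polynomials and $e^{\ii\tau}$, and it maps $\tau^2e^{\ii\tau}$ to $-G''(1)<0$.

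Let $X_k=\sum_{i\ge1}2^{-i}X_k^{J_i}$, with independent components and rapidly increasing $J_i$ chosen successively. Fix $i$ and $n=J_i^2$. Let $\tilde\varphi$ and $\tilde\gamma$ be the characteristic functions of $2^iS_n/J_i$ and $2^i(Y_1+\dots+Y_n)/J_i$, considered on an interval containing $0$ and the support of $\theta$.

Each earlier component is finitely dependent and has all moments. By Corollary \ref{cor}, \eqref{key}, \eqref{wbound} and Lemma \ref{lem:low}, it contributes to $\log\tilde\varphi$ a quadratic polynomial plus $O(1/J_i)$, with a constant that does not depend on $J_i$. For fixed $n$, $S_n^J$ converges in law to a Gaussian variable as $J\to\infty$. We can therefore arrange that each later component $i'$ contributes a quadratic polynomial plus an error of at most $2^{-i'}/J_i$. By \eqref{exp}, for large $J_i$,
\[
\operatorname{Re}\int\theta\log\tilde\varphi\le-c\,J_i^{-1}\log J_i .
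\]

We may assume $d_n\to0$, which forces $\E Y_1=0$ and $\E Y_1^2=s^2$ by the converse of the central limit theorem. Note that $s^2$ is bounded by an absolute constant. Below, $C_i$ and $c_i$ depend on $i$ only. Since $G\ge0$,
\[
\operatorname{Re}\int\theta\log\tilde\gamma\ge n\E G(2^iY_1/J_i)-C_i/n\ge-C_i/n .
\]
Both logarithms are bounded by $C_i$, and so are $\tilde\varphi'$ and $\tilde\varphi''$. Hence the Fourier transform of $\theta/\tilde\varphi$ has a derivative bounded by $C_i/(1+x^2)$. It follows that $|\int\theta(\tilde\gamma-\tilde\varphi)/\tilde\varphi|\le C_id_n$. By Chebyshev's inequality, $|\tilde\gamma-\tilde\varphi|\le C_i\int\min\{d_n,x^{-2}\}dx\le4C_i\sqrt{d_n}$. Expanding the logarithm, we get $|\int\theta(\log\tilde\gamma-\log\tilde\varphi)|\le C_id_n$ with a larger $C_i$.

Consequently $d_n\ge c_in^{-1/2}\log n$ for $n=J_i^2$. Taking $J_i$ so large that this exceeds $\rho_n$ proves (ii).\qed

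\subsection{Proof of main lemmas}\label{sec:main}

\subsubsection{Randomized concentration with two moments}

\begin{lem}\label{lem:conc}
Let $J\subset[1,n]$ be an interval with $|J|\ge n/3$. Let $D\in\mathcal L^2$ be a function of the innovations and of further variables independent of them. Then
\[
\sup_xP(|S_n-x|\le|D|)\lesssim r_n+n^{-1/2}\Bigl(\|D\|^2+\sum_{i\in J}\|Q_iD\|^2\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $n$ is large. Let $b=\max\{b_0,\lceil\beta_n^2\rceil\}$, with a constant $b_0$ fixed in Step 1. Take consecutive intervals $B_1,\dots,B_N\subset J$ of length $b$, where $N=\lfloor|J|/b\rfloor\asymp r_n^{-2}$.

Let $\{\eps_i''\}$ be a new independent copy of the innovations. A superscript $j$ means that $\eps_{B_j}$ is replaced by $\eps''_{B_j}$. In this proof, $Q_C$ integrates out the pairs $(\eps_i,\eps_i'')$, $i\in C$. With $\pi_c(u)=\max\{-c,\min\{u,c\}\}$, define
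\[
W=\frac{S_n-x}{\sqrt b},\qquad H=1+\frac{|D|}{\sqrt b},\qquad\xi_j=W-W^j,\qquad\eta_j=\pi_1(\xi_j).
\]

\emph{Step 1: $\E\eta_j^2\ge c>0$.} Let $S''_{B_j}$ be the copy of $S_{B_j}$ built entirely from $\{\eps_i''\}$. By Lemma \ref{lem:aux}(ii), $\|\xi_j-(S_{B_j}-S''_{B_j})/\sqrt b\|\le3r_b$. By Lemma \ref{lem:aux}(v), the variables $(S_{B_j}-S_{B_j}'')^2/b$ are uniformly integrable, and their mean tends to $2s^2$ as $b\to\infty$. The claim follows for large $b_0$.

\emph{Step 2: $\|\sum_j\eta_j\|^2\lesssim N$.} Exchanging $\eps_{B_j}$ and $\eps''_{B_j}$ changes the sign of $\eta_j$. Hence $Q_{B_j}\eta_j=\eta_j$, and
\[
\E[\eta_i\eta_j]=\E[(Q_{B_j}\eta_i)(Q_{B_i}\eta_j)].
\]
Let $i\ne j$ and $d=(|i-j|-1)b/2$. Every index has distance at least $d$ from $B_i$ or from $B_j$. As $\pi_1$ is a contraction, Lemma \ref{lem:aux}(i) gives
\[
\|Q_{B_j}\eta_i\|\le\|Q_{B_j}\xi_i\|=\sqrt{2/b}\,\|Q_{B_i}Q_{B_j}S_n\|\le2\sqrt2\,\Theta(d).
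\]
By \eqref{beta}, $\sum_{j=1}^N\Theta(jb/2)^2\le2\beta_n^2/b\le2$. This proves the claim.

\emph{Step 3: $P(\sum_j\eta_j^2<cN/2)\lesssim N^{-1/2}$.} For $L\le N$, let $\mathcal G_{j,L}$ be generated by the pairs within distance $2Lb$ of $B_j$. Let $I$ be the set of $k\in[1,n]$ within distance $\sqrt L\,b$ of $B_j$, so that $|I|\le3\sqrt L\,b$. By \eqref{beta}, $\Theta(ub)\le u^{-1/2}$ for $0<u\le N$. Lemma \ref{lem:aux}(i) therefore gives
\[
\|Q_{B_j}S_{[1,n]\setminus I}\|\le\sqrt b\,L^{-1/4},\qquad\|S_I-\E[S_I|\mathcal G_{j,L}]\|\le\sqrt{|I|}\,\Theta(Lb)\le\sqrt{3b}\,L^{-1/4}.
\]
The second bound also holds for $S_I^j$. Since $\eta_j^2$ is a Lipschitz function of $\xi_j$, the variable $\zeta_{j,L}=\E[\eta_j^2|\mathcal G_{j,L}]$ satisfies $\|\eta_j^2-\zeta_{j,L}\|\lesssim L^{-1/4}$.

The sequence $(\zeta_{j,1})_j$ is bounded and $O(1)$-dependent. The sequence $(\zeta_{j,2L}-\zeta_{j,L})_j$ is centered and $O(L)$-dependent. Telescoping gives
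\[
\Bigl\|\sum_j(\eta_j^2-\E\eta_j^2)\Bigr\|\lesssim\sqrt N+\sum_{L\le N}\sqrt{NL}\,L^{-1/4}+N\cdot N^{-1/4}\lesssim N^{3/4}.
\]
Now apply Chebyshev's inequality.

\emph{Step 4: Conclusion.} The exchange in Step 2 gives
\[
2\E[\eta_j\pi_H(W)]=\E\bigl[\eta_j(\pi_H(W)-\pi_{H^j}(W^j))\bigr]\ge\E\bigl[\eta_j(\pi_H(W)-\pi_H(W^j))\bigr]-\E|H-H^j|.
\]
The product $\eta_j(\pi_H(W)-\pi_H(W^j))$ is nonnegative. On the event $\mathcal B=\{|W|\le H-1\}=\{|S_n-x|\le|D|\}$ it is at least $\eta_j^2$. Summing over $j$ and using Step 2, we obtain
\[
\E\Bigl[\one_{\mathcal B}\sum_j\eta_j^2\Bigr]\lesssim\sqrt N\,\|H\|+\sqrt{N/b}\,\Bigl(\sum_{i\in J}\|Q_iD\|^2\Bigr)^{1/2}.
\]
Divide by $cN/2$ and use Step 3 and $Nb\asymp n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
Let $\{\eps_i'\}$ be an independent copy of the innovations. Obtain $\tilde S_1$ from $S_{[1,a]}$ by replacing $\eps_i$ with $\eps_i'$ for $i>a$. Obtain $\tilde S_2$ from $S_{(a,n]}$ by doing so for $i\le a$. These variables are independent, so their sum has distribution function $F_a*F_{a'}$.

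Put $D_1=S_{[1,a]}-\tilde S_1$ and $D_2=S_{(a,n]}-\tilde S_2$. By Lemma \ref{lem:aux}(ii), $\|D_1\|,\|D_2\|\le\sqrt2\beta_n$, which gives the integral bound. Moreover,
\[
|F_n(x)-F_a*F_{a'}(x)|\le P(|S_n-x|\le2|D_1|)+P(|S_n-x|\le2|D_2|).
\]
For $i>a$ we have $Q_iD_1=Q_iS_{[1,a]}$, so $\sum_{i>a}\|Q_iD_1\|^2\le\beta_n^2$. Lemma \ref{lem:conc} with $J=(a,n]$ bounds the first probability by $Cr_n$. The second is treated in the same way with $J=[1,a]$.
\end{proof}

\subsubsection{Construction of the L\'evy measure}

\begin{proof}[Proof of Lemma \ref{lem:levy}]
\emph{Step 1: Changing the block length.} We show that
\begin{equation}\label{change}
[\nu_{m'}-\nu_m]_y\lesssim r_m^2+m'/y^2\qquad\text{for }1\le m\le m'.
\end{equation}
In \eqref{merge} the variables $V,V',R$ are orthogonal. By \eqref{LG}, the right side is $O(\|R\|^2+|I||I'|/y^2)$. Averaging with $\M$ gives
\begin{equation}\label{add}
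[(a+b)\nu_{a+b}-a\nu_a-b\nu_b]_y\lesssim\bigl((a+b)\sigma_{a+b}^2-a\sigma_a^2-b\sigma_b^2\bigr)+ab/y^2 .
\end{equation}
In particular $[\nu_{2L}-\nu_L]_y\lesssim\sigma_{2L}^2-\sigma_L^2+L/y^2$. Telescoping and \eqref{var} give \eqref{change} for dyadic $m,m'$.

For other lengths we use the standard doubling argument for almost additive functions. Fix $L$ and $f\in\F_y$, and let $g(a)=a(\nu_a-\nu_L)(f)$, so that $g(0)=g(L)=0$. By \eqref{add} and \eqref{var},
\[
|g(a+b)-g(a)-g(b)|\le\vartheta:=C(\beta_L^2+L^2/y^2),\qquad0\le a,b\le L .
\]
For $a\le L$ we get $2|g(a)|\le|g(2a)|+\vartheta$. If $2a>L$, we also get $|g(2a)|\le|g(2a-L)|+\vartheta$. Hence $\max_{a\le L}|g(a)|\le2\vartheta$. So $[\nu_a-\nu_L]_y\lesssim r_L^2+L/y^2$ for $L/2<a\le L$, and \eqref{change} follows.

\emph{Step 2: Gluing.} For large $k$, choose $y_k\ge1$ with $r_{y_k^2}=4^{-k}$. Since $\beta_{y_k^2}=4^{-k}y_k$ is nondecreasing, $y_{k+1}\ge4y_k$. Put
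\[
m_k=\lceil4^{-k}y_k^2\rceil,\qquad\mu_k=\nu_{m_k},\qquad\varrho_k=\mu_k-\mu_{k-1},\qquad\chi_k=\chi(\cdot/y_k),\qquad\bar\chi_k=1-\chi_k .
\]
Then $m_k\uparrow\infty$ and $r_{m_k}^2\le\beta_{y_k^2}^2/m_k\le4^{-k}$. By \eqref{change},
\begin{equation}\label{rho}
[\varrho_k]_{y_k}\lesssim4^{-k}.
\end{equation}
Since $y_k^2/m_k\to\infty$, \eqref{SV} and Lemma \ref{lem:aux}(v) give
\begin{equation}\label{ui}
\mu_k(x^2\one(|x|>y_k))\lesssim m_k^{-1}\E\bigl[S_{m_k}^2;|S_{m_k}|>y_k/2\bigr]+r_{m_k}^2\longrightarrow0 .
\end{equation}

For a large $k_0$, define
\[
\nu^0(f)=\sum_{k\ge k_0}\mu_k\bigl((\chi_{k+1}-\chi_k)f\bigr).
\]
Each $\chi_{k+1}-\chi_k$ is nonnegative and has compact support away from $0$. By the Riesz representation theorem, on continuous $f$ each term is integration against a positive measure. So $\nu^0$ is a positive measure.

If $f(0)=f'(0)=0$ and $|f''|\le1$, then $\bar\chi_jf\in C\F_{y_j}$, and hence $|\varrho_j(\bar\chi_jf)|\lesssim4^{-j}$. For such $f$ and any $k\ge k_0$, summation by parts gives
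\begin{equation}\label{parts}
\nu^0(f)=\mu_k(f)-\mu_{k_0}(\chi_{k_0}f)-\sum_{k_0<j\le k}\varrho_j(\chi_jf)+\sum_{j>k}\varrho_j(\bar\chi_jf).
\end{equation}
The boundary term at infinity vanishes by \eqref{ui}. Taking $f=x^2/2$ and $k=k_0$, we find $\nu^0(x^2)\le\mu_{k_0}(\bar\chi_{k_0}x^2)+C4^{-k_0}$.

\emph{Step 3: Correcting the third moments.} The cubic parts of the first sum in \eqref{parts} may accumulate, so we cancel them with atoms. Let $c_j=\varrho_j(\chi_jx^3)$. By \eqref{rho}, $|c_j|\lesssim4^{-j}y_j$. Let $\omega_j$ be the mass $|c_j|y_j^{-3}$ placed at $\operatorname{sign}(c_j)y_j$. Then $\omega_j(x^3)=c_j$ and $\omega_j(x^2)\lesssim4^{-j}$. Define
\[
\nu=\nu^0+\sum_{j>k_0}\omega_j,
\]
and fix $k_0$ so large that $\nu(x^2)\le s^2/2$.

Let $k\ge k_0$, $y_k\le y<y_{k+1}$ and $f\in\F_y$. Write $f=cx^3/6+\tilde f$, where $|\tilde f''(x)|\le x^2/y^2$. For $j\le k$ we have $\chi_j\tilde f\in C(y_j/y)^2\F_{y_j}$. Therefore
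\[
|\omega_j(f)-\varrho_j(\chi_jf)|=|\omega_j(\tilde f)-\varrho_j(\chi_j\tilde f)|\lesssim4^{-j}y_j^2/y^2 .
\]
These bounds grow geometrically in $j$, so their sum over $j\le k$ is $O(4^{-k})$. For $j>k$ we have $|\omega_j(f)|+|\varrho_j(\bar\chi_jf)|\lesssim4^{-j}$. Also $|f(x)|\le|x|^3/y$, so $|\mu_{k_0}(\chi_{k_0}f)|\lesssim1/y\lesssim r_{y^2}$.

Since $4^{-k}\le4r_{y^2}$, \eqref{parts} gives $[\nu-\mu_k]_y\lesssim r_{y^2}$. By \eqref{change}, $[\mu_k-\nu_m]_y\lesssim4^{-k}+r_m^2+m/y^2$. This proves the lemma for $y\ge y_{k_0}$. For $1\le y<y_{k_0}$ it holds because $\nu(x^2)$ and $\nu_m(x^2)$ are at most $s^2$.
\end{proof}

\subsubsection{Low frequencies}

\begin{proof}[Proof of Lemma \ref{lem:low}]
In this proof constants may depend on $M$. Since $|\varphi_n(t)-\gamma_n(t)|\lesssim\sqrt n|t|$, we may assume that $n$ is large. Put $m=\lceil nr_n\rceil\le n$. Then $r_m^2\le r_n$, $\err(m,\sqrt n)\lesssim r_n$ and $mt^2\lesssim nr_nt^2\lesssim\beta_n|t|$.

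Cut $I=(j,j+n]$ into $N=\lfloor n/m\rfloor$ blocks $I_1,\dots,I_N$ of length $m$ and a shorter, possibly empty, block $I_{N+1}$. Put
\[
Z_i=e^{\ii tV_{I_i}},\qquad Z=\prod_iZ_i,\qquad R=V_I-\sum_iV_{I_i}.
\]
By Lemma \ref{lem:aux}(iv), $\|R\|\le2\sqrt n\,r_m$. Hence
\[
|\varphi_n(t)-\E Z|\le2\beta_n|t|+t^2\|R\|^2/2+|t|\,|\E[RZ]|\lesssim\beta_n|t|+|t|\,|\E[RZ]| .
\]
The variable $R$ is the sum of the $U_A$ over the sets $A\subset I$ that meet at least two blocks. For $L\ge m$, let $\mathcal A_L$ be the family of such sets with $\diam A<L$. Since $\|Z_i-\E Z_i\|^2\lesssim mt^2$,
\[
\sum_{A\in\mathcal A_L}\|\Pi_AZ\|^2\le\sum_{i<i'\le i+1+L/m}\|Q_{I_i}Q_{I_{i'}}Z\|^2\lesssim\frac nm\cdot\frac Lm\,(mt^2)^2=nLt^4 .
\]
Let $L_0$ be the least dyadic number with $L_0\ge m$. Split $R$ according to $\diam A<L_0$ and $L\le\diam A<2L$ for $L\ge L_0$. The Cauchy--Schwarz inequality, Lemma \ref{lem:aux}(iii) and \eqref{beta} give
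\[
|\E[RZ]|\lesssim nt^2\Bigl(\sqrt m\,r_m+\sum_{L\le n}\sqrt L\,\Theta(L/2)\Bigr)\lesssim\beta_n .
\]

Next let $z_i=\E Z_i-1$ and $w_j(t)=\sum_{i\le N}z_i$. We have $\operatorname{Re}z_i\le0$ and $|z_i|\lesssim mt^2$. Therefore $|\E Z-e^{w_j}|\le|z_{N+1}|+\sum_i|z_i|^2\lesssim mt^2$. Altogether, uniformly in $j$,
\[
|\varphi_n(t)-e^{w_j(t)}|\lesssim\beta_n|t|\lesssim r_n,\qquad|w_j(t)|\lesssim1 .
\]
For large $n$, $\varphi_n$ thus has no zero on $|t|\le M/\sqrt n$, and its continuous logarithm satisfies $|\log\varphi_n(t)-w_j(t)|\lesssim\beta_n|t|$. Applying $\M_j$ gives
\[
\log\varphi_n(t)=Nm\bigl(-\sigma_m^2t^2/2+\nu_m(h_t)\bigr)+O(\beta_n|t|).
\]
Since $h_t\in2M^2t^2\F_{\sqrt n}$, Lemma \ref{lem:levy} and \eqref{var} show that the bracket equals $\psi(t)+O(r_nt^2)$. Also $(n-Nm)|\psi(t)|\lesssim mt^2$. Hence $|\log\varphi_n(t)-n\psi(t)|\lesssim\beta_n|t|$. Both terms have nonpositive real part, so the lemma follows.
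\end{proof}

\subsection{Some auxiliary estimates}\label{sec:aux}

The following bounds are variants of standard ones. The decomposition by lags in the proof is that of \cite{LXW} and \cite[Lemma 5.1]{J26}, written in terms of Hoeffding components.

\begin{lem}\label{lem:aux}
In \textup{(ii)--(iv)}, let $I$ be an interval of length $n$.
\begin{enumerate}
\item[(i)] For $C\subset\Z$ and finite $I'\subset\Z$, $\|Q_CS_{I'}\|\le(|C|\wedge|I'|)^{1/2}\Theta(\dist(C,I'))$.
\item[(ii)] $\sum_{i\notin I}\|Q_iS_I\|^2\le\beta_n^2$, and $\|Q_IS_{I'}\|\le\beta_n$ for every finite $I'$ disjoint from $I$. Moreover, \eqref{SV} holds.
\item[(iii)] With $S_I^{(L)}=\sum_{k\in I}\E[X_k|\eps_{(k-L,k+L)}]$,
\[
\|S_I-S_I^{(L)}\|\le\sqrt n\,\Theta(L),\qquad\sum_{A\subset I,\ \diam A\ge L}\|U_A\|^2\le n\,\Theta(L/2)^2 .
\]
\item[(iv)] If $I$ is cut into consecutive blocks $I_i$ of length $m$, the last possibly shorter, then $\|V_I-\sum_iV_{I_i}\|\le2\sqrt n\,r_m$.
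\item[(v)] The series defining $s^2$ converges absolutely, \eqref{var} holds, and $\{S_n^2/n\}_{n\ge1}$ is uniformly integrable.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\|Q_iS_{I'}\|\le\sum_{k\in I'}\delta_{k-i}$. For $i\in C$ this is at most $\Theta(\dist(C,I'))$, and its sum over $i\in C$ is at most $(|C|\wedge|I'|)\Theta(\dist(C,I'))$. This proves (i). With $C=\Z$ we get $\|S_I\|\le\sqrt n\,\Theta(0)$.

For each $l$, at most $|l|\wedge n$ indices $i\notin I$ satisfy $i+l\in I$. Minkowski's inequality gives the first bound in (ii). The second follows by exchanging $I$ and its complement. Since $\|\E[S_{I'}|\eps_I]\|\le\|Q_IS_{I'}\|$, both $S_I$ and $V_I$ are within $\beta_n$ of $\E[S_I|\eps_I]$. This gives \eqref{SV}.

Let $X_{k,l}$ be the sum of $\Pi_AX_k$ over the nonempty $A$ whose point farthest from $k$ is $k-l$; in a tie we take the smaller point. Then $X_k=\sum_lX_{k,l}$ and $\|X_{k,l}\|\le\delta_l$. The sets that occur have $\diam A\le2|l|$. They satisfy $k-l=\min A$ if $l\ge0$ and $k-l=\max A$ if $l<0$. So for fixed $l$, different $k$ involve disjoint families of sets, and the corresponding terms are orthogonal.

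Since $S_I-S_I^{(L)}=\sum_{|l|\ge L}\sum_{k\in I}X_{k,l}$, the first bound in (iii) follows. A set $A\subset I$ with $\diam A\ge L$ occurs only if $|l|\ge L/2$ and $k-l\in I$, which gives the second. If $A\subset I$ meets two blocks, then $k-l$ is among the $4|l|$ points closest to one of at most $n/m$ junctions. Thus the norm in (iv) is at most $\sum_l\delta_l\sqrt{n\min\{1,4|l|/m\}}\le2\sqrt n\,r_m$.

Finally, $|\E[X_0X_k]|\le\sum_i\|Q_iX_0\|\,\|Q_iX_k\|\le\sum_i\delta_{-i}\delta_{k-i}$, which is summable in $k$. Hence $s_n\to s$. By \eqref{SV}, $|\sigma_n-s_n|\le2r_n$. Orthogonality and (iv) give $0\le\sigma_{km}^2-\sigma_m^2\le4r_m^2$. Letting $k\to\infty$ yields \eqref{var}.

For uniform integrability, split each $X_k$ in $S_{[1,n]}^{(L)}$ at a level $\lambda$ and center both parts. Both resulting sequences are $2L$-dependent. The sum of the large parts has norm at most $C\sqrt{nL}\,\|X_0\one(|X_0|>\lambda)\|$. The sum of the bounded parts has $\mathcal L^4$ norm at most $C(L,\lambda)\sqrt n$. Together with (iii), this shows that $\{S_n/\sqrt n\}$ lies arbitrarily close in $\mathcal L^2$ to families bounded in $\mathcal L^4$.
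\end{proof}

\end{document}
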